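\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\m}{{\mathfrak{m}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title{The structure of AT systems of two measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study pairs of measures that stay perfect when both are multiplied by an arbitrary positive weight. All Angelesco and AT systems have this property. We show that every such pair filling a half-line is an Angelesco system, or an iterated partial Christoffel transform of a Nikishin system at points of the gap, or has a ratio given by one of two explicit infinite products. On an arbitrary interval we obtain a necessary and sufficient condition under either of two hypotheses: at some endpoint the ratio is not asymptotic to an integer power, or a sign read off from the recurrence coefficients is constant along diagonals. As an application, the only such systems on the whole line, with any number of fully supported measures, are the exponential ones.
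\end{abstract}

\maketitle

\section{Introduction}

Let $I\subseteq\bbR$ be an open interval, and let $\bm\mu=(\mu_1,\mu_2)$ be a pair of positive Borel measures on $I$, each with infinite support and with all moments finite. An index $(n,m)\in\bbN^2$ is normal if exactly one monic polynomial $P_{n,m}$ of degree $n+m$ satisfies
\[
\int P_{n,m}(x)x^k\,d\mu_1(x)=0\quad(0\le k<n),\qquad
\int P_{n,m}(x)x^k\,d\mu_2(x)=0\quad(0\le k<m),
\]
and $\bm\mu$ is perfect if all indices are normal; see~\cite[Ch.~23]{Ismail}.

For a single measure, positivity is enough to produce the orthogonal polynomials. For two measures there are two standard substitutes for it. In an Angelesco system the convex hulls of the two supports have disjoint interiors. In an AT system $\mu_2=f\mu_1$, where $f$ is positive and continuous on $I$, and for all $n,m$ the function
\[
p+qf,\qquad \deg p<n,\quad \deg q<m,\quad (p,q)\ne(0,0),
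\]
has at most $n+m-1$ zeros in $I$. This definition does not say which functions $f$ qualify.

The best known examples are the Nikishin systems~\cite{Nik80,FidLop}. For $a\in\bbR$ let $\calS(a)$ be the set of Stieltjes functions
\[
S(x)=c+\m_\sigma(x),\qquad \m_\sigma(x)=\int\frac{d\sigma(t)}{x-t},
\]
where $c\ge0$ and $\sigma$ is a positive measure with infinite support in $(-\infty,a]$ and $\int(1+|t|)^{-1}d\sigma(t)<\infty$. We call $(\mu_1,S\mu_1)$ a Nikishin system if $S\in\calS(a)$ and $a\le\inf I$. Thus we allow infinite mass, and a mass $c$ at infinity. Kozhan~\cite{Koz} recently proved that the AT property of $(\mu_1,\m_\sigma\mu_1)$ survives a partial Christoffel transform, that is, multiplication of just one of the measures by $x-\xi$, when $\xi$ lies in the gap $[a,\inf I]$.

Here we address the converse problem of finding all such systems. Call $\bm\mu$ \emph{stably perfect} if $(g\mu_1,g\mu_2)$ is perfect for every bounded continuous $g>0$ on $I$. Angelesco and AT systems are stably perfect. Say that $\bm\mu$ \emph{fills} $I$ if $\mu_1+\mu_2$ charges every open subinterval of $I$. Our main result is that on a half-line, partial Christoffel transforms and their limits account for everything beyond the Angelesco case.

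\begin{theorem}\label{thm:half}
Let $\bm\mu$ be a stably perfect system that fills $(0,\infty)$ and is not an Angelesco system. Then, after possibly interchanging the measures, $\mu_2=f\mu_1$, where $f$ has one of the following forms.
\begin{itemize}
\item[(i)] $f=RS$, where $S\in\calS(a)$ for some $a\le0$, and $R$ is a rational function with all its finite zeros and poles in $[a,0]$.
\item[(ii)] $f(x)=Cx^ke^{\gamma x}\prod_j(1+\beta_jx)$, where $C>0$, $k\in\bbN$, $\gamma,\beta_j\ge0$, $\sum\beta_j<\infty$, and $f$ is not a polynomial.
\item[(iii)] For some $C>0$, $k\in\bbN$ and $0\ge\xi_1\ge\dots\ge\xi_k\ge\lambda_1>\lambda_1'\ge\lambda_2>\lambda_2'\ge\cdots$,
\[
f(x)=C\prod_{j=1}^k(x-\xi_j)\prod_{j=1}^\infty
\left(\frac{(x-\lambda_j)(1-\lambda_j')}{(x-\lambda_j')(1-\lambda_j)}\right)^{\delta_j},
\]
where $\delta_j=\pm1$ and both values occur infinitely often.
\end{itemize}
\end{theorem}

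In particular, the two measures are equivalent, and their ratio continues to a zero-free analytic function on $\bbC\setminus(-\infty,0]$. In case (i) the system is, up to a common weight, a Nikishin system to which finitely many partial Christoffel transforms have been applied at points of the gap. All three cases occur.

The next two theorems give necessary and sufficient conditions, and they hold on any interval. For a perfect system one has
\[
P_{n+1,m}-P_{n,m+1}=(b_{n,m;2}-b_{n,m;1})P_{n,m},
\]
where $b_{n,m;j}$ are nearest neighbor recurrence coefficients~\cite{NNRR}. We call the system \emph{homogeneous} if the sign of $b_{n,m;2}-b_{n,m;1}$ depends only on $n-m$. Nikishin systems and their two partial Christoffel transforms are homogeneous~\cite[Sect.~4]{Koz}.

\begin{theorem}\label{thm:hom}
Let $\bm\mu$ fill $I$, and suppose that it is not an Angelesco system. Then $\bm\mu$ is stably perfect and homogeneous if and only if, after possibly interchanging the measures and reflecting the real line, $\mu_2=f\mu_1$ with
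\begin{equation}\label{eq:N}\tag{N}
f(x)=(x-\xi_1)\cdots(x-\xi_k)\,S(x),
\end{equation}
where $k\in\bbN$, $a\le\inf I$, $S\in\calS(a)$ and $\xi_1,\dots,\xi_k\in[a,\inf I]$, or with
\begin{equation}\label{eq:E}\tag{E}
f(x)=Ce^{\gamma x}\prod_{j}\frac{1+\beta_j(x-z)}{1-\alpha_j(x-z)},
\end{equation}
where $z\in I$, $C>0$, $\gamma,\alpha_j,\beta_j\ge0$, $\sum(\alpha_j+\beta_j)<\infty$, all the linear factors are positive on $I$, and $f$ is not rational.
\end{theorem}

Homogeneity is often automatic. Say that $f$ is \emph{resonant} at an endpoint $x_*$ of $I$ if there are $C>0$ and $j\in\bbZ$ such that $f(x)\sim C|x-x_*|^j$ as $x\to x_*$. If $x_*$ is infinite, read $f(x)\sim C|x|^j$.

\begin{theorem}\label{thm:nonres}
Let $(\mu_1,f\mu_1)$ fill $I$, where $f$ is positive, continuous, and non-resonant at one or both endpoints of $I$. Then the system is stably perfect if and only if, after possibly reflecting the real line, $f$ or $1/f$ has the form~\eqref{eq:N} or~\eqref{eq:E}.
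\end{theorem}

For instance, the proof shows that an AT system on $(0,\infty)$ with $f(x)\to0$ and $xf(x)\to\infty$ at infinity is necessarily a Nikishin system. We also obtain a converse to~\cite{Koz} that needs neither homogeneity nor non-resonance.

\begin{corollary}\label{cor:converse}
Let $\bm\mu$ fill $(0,\infty)$, and suppose that it is not an Angelesco system. Then $(x^i\mu_1,x^j\mu_2)$ is stably perfect for all $i,j\in\bbN$ if and only if $\mu_2=x^lS\mu_1$ with $l\in\bbZ$ and $S\in\calS(0)$.
\end{corollary}

Stable perfectness makes sense for any number of measures, and it passes to each pair of them. On the whole line only the weights of the external source model remain.

\begin{corollary}\label{cor:line}
Suppose that each of $\mu_1,\dots,\mu_r$ has support $\bbR$. The system is stably perfect if and only if $\mu_j=C_je^{\gamma_jx}\mu_1$ with $C_j>0$ and distinct real $\gamma_j$.
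\end{corollary}

\begin{proof}
Sufficiency is the classical AT property of exponentials~\cite[Ch.~23]{Ismail}. Conversely, by Proposition~\ref{prop:dichotomy} below, $(\mu_1,\mu_j)$ is an AT system on $\bbR$ for $j\ge2$. So Theorem~\ref{thm:half} applies to its restriction to every half-line $(a,\infty)$, and the ratio is entire and zero-free. A function of type (i) is not entire, and one of type (iii) has a zero or a pole at each $\lambda_i'$ with $\delta_i\ne\delta_{i+1}$. This leaves type (ii) without zeros. The $\gamma_j$ are distinct because proportional measures do not form a perfect pair.
\end{proof}

These results stop short of a complete classification in three respects. For the non-homogeneous systems on a half-line, which are all resonant, Theorem~\ref{thm:half} gives the form of $f$ but not the exact range of the parameters. On a bounded interval there are resonant AT systems of a different nature (Example~\ref{ex:bounded}), which we do not classify. For $r\ge3$ measures on a half-line we obtain only the necessary conditions on each pair.

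\smallskip

The problem of identifying the weights that satisfy the constant sign condition of multiple orthogonal polynomial ensembles was raised by Kuijlaars~\cite[Sect.~4]{Kui}, who treated Angelesco, AT and Nikishin systems. For a perfect system this condition, imposed at all indices, is stable perfectness (Remark~\ref{rem:MOPE}). The earlier converse results known to us prescribe the signs of the determinants. They are Loewner's theorem~\cite{Loe}, its higher order version~\cite{FHR}, Widder's characterization of Stieltjes functions~\cite{Wid}, and the theorem of Aissen, Schoenberg, Whitney and Edrei~\cite{ASW,Edr}. We use the last two, and the idea of removing zeros and poles one at a time goes back to~\cite{ASW}. In Theorems~\ref{thm:half} and~\ref{thm:nonres} no signs are prescribed.

In the direct direction, \eqref{eq:N} is the Nikishin case for $k=0$, and the systems of~\cite{Koz} correspond to $k=1$ and, after an interchange, to $k=2$ with $\xi_1=\xi_2$. Normality of the Pad\'e table of~\eqref{eq:E} is classical~\cite{ArmEdr}. Pick functions and functions~\eqref{eq:E} appear together in~\cite{DenYat} as examples with a sign-regular Loewner kernel, and the powers $x^\alpha$ are studied from this viewpoint in~\cite{BFJ}. Our main contribution is necessity, but we prove both directions.

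Section~\ref{ss:Prel} collects classical facts and determinantal identities. Section~\ref{ss:Stable} reduces stable perfectness to the AT property. In Section~\ref{ss:Sign} we show that, under the hypotheses of each theorem, a single diagonal of the lattice separates two regions of constant sign. In Section~\ref{ss:Main} we use this to continue the AT property beyond $I$ and to undo one Christoffel transform at a time, which proves the theorems. Section~\ref{ss:Examples} contains examples.

\section{Preliminaries}\label{ss:Prel}

\subsection{Stieltjes functions and analyticity}

Our convention is $\bbN=\{0,1,2,\dots\}$. We write $f[x_1,\dots,x_l]$ for divided differences, and $V(\bm x)=\prod_{i<j}(x_j-x_i)$. The following facts are classical.

\begin{lemma}\label{lem:classical}
\begin{itemize}
\item[(i)] If $S\in\calS(a)$, then $1/((x-a)S)\in\calS(a)$.
\item[(ii)] If $\sigma$ is a positive measure with infinite compact support, then $1/\m_\sigma$ is a linear polynomial minus $\m_{\sigma'}$, where $\sigma'$ is a positive measure with infinite support in the convex hull of $\supp\sigma$.
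\item[(iii)] \textup{(Widder)} If $f\in C^\infty(0,\infty)$ is not rational, $f\ge0$, and $(-1)^{j-1}(x^jf)^{(2j-1)}\ge0$ for all $j\ge1$, then $f\in\calS(0)$.
\item[(iv)] \textup{(Bernstein)} Let $f$ be continuous on $I$. If for each $n$ its divided differences of order $n$ are all nonnegative or all nonpositive, then $f$ is real analytic on $I$.
\item[(v)] \textup{(Pringsheim)} A power series with nonnegative coefficients and finite positive radius of convergence $\rho$ is singular at the point $\rho$.
\end{itemize}
\end{lemma}

For (i) see~\cite[Chs.~6--7]{SSV}, for (ii) see~\cite[Sect.~2.1]{Koz}, and for (iii) see~\cite{Wid,Sok}. In (iv), $f$ is smooth by~\cite[Lemma~2.4]{FHR}, no derivative of $f$ changes sign, and Bernstein's theorem~\cite{McH} applies.

\subsection{Total positivity}

A matrix is totally nonnegative if it has no negative minors. For parts (i) and (ii) below see~\cite[Ch.~2]{Pin}. Part (iii) is proved in~\cite{ASW,Edr}.

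\begin{lemma}\label{lem:TP}
\begin{itemize}
\item[(i)] \textup{(Fekete)} Let a matrix have $m$ rows. If all minors of order $m-1$ from its first $m-1$ rows are positive, and all minors of order $m$ from consecutive columns are positive, then all minors of order $m$ are positive.
\item[(ii)] \textup{(Cryer)} A lower triangular matrix is totally nonnegative if all its minors from consecutive rows and initial columns are positive.
\item[(iii)] If $a_0>0$, $a_l=0$ for $l<0$, and $(a_{i-j})_{i,j\ge0}$ is totally nonnegative, then
\[
\sum_l a_lt^l=a_0e^{\gamma t}\prod_j\frac{1+\beta_jt}{1-\alpha_jt},
\qquad \gamma,\alpha_j,\beta_j\ge0,\quad\sum_j(\alpha_j+\beta_j)<\infty.
\]
\end{itemize}
\end{lemma}

\subsection{Multiple orthogonal polynomials}

Put $N=n+m$. Let $H_{n,m}[\bm\mu]$ be the $N\times N$ determinant with rows $(\int x^{i+l}d\mu_1)_{l=0}^{N-1}$, $0\le i<n$, followed by $(\int x^{i+l}d\mu_2)_{l=0}^{N-1}$, $0\le i<m$. Normality of $(n,m)$ means $H_{n,m}\ne0$. For a perfect system,
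\begin{equation}\label{eq:bdiff}
b_{n,m;2}-b_{n,m;1}=\frac{H_{n+1,m+1}H_{n,m}}{H_{n+1,m}H_{n,m+1}}.
\end{equation}
Write $U_{\bm x}(\phi_1,\dots,\phi_N)=\det(\phi_i(x_l))_{i,l=1}^N$. If $\mu_j=w_j\mu$, then the Andr\'eief identity reads
\begin{equation}\label{eq:Andreief}
H_{n,m}[\bm\mu]=\frac1{N!}\int U_{\bm x}(w_1,\dots,x^{n-1}w_1,w_2,\dots,x^{m-1}w_2)\,V(\bm x)\prod_{l=1}^Nd\mu(x_l).
\end{equation}
See~\cite[Sect.~2]{Koz} for both formulas.

\subsection{Chebyshev determinants}

For a function $f$ and distinct nodes $\bm x=(x_1,\dots,x_N)$, set
\[
D_{n,m}(\bm x)=D^f_{n,m}(\bm x)=\frac{U_{\bm x}(1,x,\dots,x^{n-1},f,xf,\dots,x^{m-1}f)}{V(\bm x)}.
\]
This is a symmetric function of the nodes, with $D_{n,0}=1$, $D_{0,m}=\prod_lf(x_l)$ and $D_{n,1}=f[x_1,\dots,x_{n+1}]$. Let $\calA(I)$ be the set of positive continuous $f$ on $I$ for which no $D_{n,m}$ vanishes at distinct nodes in $I$. These are the ratios of AT systems. No rational function belongs to $\calA(I)$.

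\begin{lemma}\label{lem:identities}
\begin{itemize}
\item[(i)] If $f>0$, then $D^f_{n,m}(\bm x)=(-1)^{nm}D^{1/f}_{m,n}(\bm x)\prod_lf(x_l)$.
\item[(ii)] With the entries for $i>n+j$ read as zero,
\[
D_{n,m}(\bm x)=\det\big(f[x_i,\dots,x_{n+j}]\big)_{i,j=1}^m.
\]
If $f$ is analytic on $I$, then $D_{n,m}$ extends analytically to $I^N$, and
\[
T_{n,m}(z):=D_{n,m}(z,\dots,z)=\det(a_{n+j-i})_{i,j=1}^m,\qquad a_l=f^{(l)}(z)/l!.
\]
\item[(iii)] For a list $\bm x$ of $n+m$ nodes and two more nodes $y,z$,
\begin{multline}\label{eq:bilinear}
D_{n+1,m}(\bm x,y)D_{n,m+1}(\bm x,z)-D_{n+1,m}(\bm x,z)D_{n,m+1}(\bm x,y)\\
=(z-y)D_{n+1,m+1}(\bm x,y,z)D_{n,m}(\bm x).
\end{multline}
For $n,m\ge1$ we also have the Frobenius identity
\begin{equation}\label{eq:Frobenius}
T_{n,m}^2=T_{n+1,m}T_{n-1,m}+T_{n,m+1}T_{n,m-1}.
\end{equation}
\item[(iv)] If $f(z)=0$ and $h=f/(x-z)$, then $D^f_{n+1,m}(\bm x,z)=D^h_{n,m}(\bm x)$.
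\item[(v)] Let $k\in\bbN$ and $f=Q+\m_\nu$, where $Q$ is a polynomial of degree less than $k$ and $\nu$ is a real measure on $(-\infty,a]$ such that $|\nu|$ has finite moments. For $n\ge m+k-1$ and nodes in $(a,\infty)$,
\begin{equation}\label{eq:Cauchy}
D_{n,m}(\bm x)=\frac{(-1)^{nm+\binom m2}}{m!}\int\frac{V(\bm t)^2}{\prod_{l,j}(x_l-t_j)}\prod_{j=1}^md\nu(t_j).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
These identities are standard, so we are brief. For (i), divide column $l$ by $f(x_l)$ and exchange the two blocks of rows.

For (ii), column operations give
\begin{equation}\label{eq:divdiff}
U_{\bm x}(\phi_1,\dots,\phi_N)/V(\bm x)=\det\big(\phi_i[x_1,\dots,x_l]\big)_{i,l=1}^N.
\end{equation}
In both blocks we may replace $x^{i-1}$ by $\omega_i=(x-x_1)\cdots(x-x_{i-1})$. Now use $\omega_i[x_1,\dots,x_l]=\delta_{il}$ and $(\omega_if)[x_1,\dots,x_l]=f[x_i,\dots,x_l]$.

For~\eqref{eq:bilinear}, apply the Desnanot--Jacobi identity to the numerator of $D_{n+1,m+1}(\bm x,y,z)$, with the rows $x^n$, $x^mf$ and the columns $y$, $z$. Then use $V(\bm x,y,z)V(\bm x)=(z-y)V(\bm x,y)V(\bm x,z)$. The same identity for the first and last rows and columns of $T_{n,m+1}$ is~\eqref{eq:Frobenius}.

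For (iv), replace the rows $x,\dots,x^n$ by $x-z,\dots,(x-z)x^{n-1}$ and expand along the column of $z$.

In (v), the first block of rows removes the polynomial part of $x^jf$ and leaves $\int t^j(x-t)^{-1}d\nu(t)$. Symmetrizing in $\bm t$ and evaluating the Cauchy--Vandermonde determinant gives~\eqref{eq:Cauchy}; see~\cite[Sect.~4]{Kui} and~\cite[Sect.~2.4]{Koz}.
\end{proof}

\section{Stable perfectness and the AT property}\label{ss:Stable}

We will often pass to limits, which yields only weak inequalities. The next lemma restores strictness.

\begin{lemma}\label{lem:strict}
Let $f$ be positive and continuous on $I$, and not rational. Suppose that each $D_{n,m}$ is either nonnegative or nonpositive on the set of all distinct nodes in $I$. Then $f$ is analytic, and no $D_{n,m}$ vanishes anywhere on $I^{n+m}$. In particular, $f\in\calA(I)$.
\end{lemma}

\begin{proof}
The case $m=1$ and Lemma~\ref{lem:classical}(iv) give analyticity. The weak inequalities then extend to repeated nodes.

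Let $W_{n,m}=\{p+qf:\deg p<n,\ \deg q<m\}$. If $D_{n,m}$ vanishes somewhere, then by~\eqref{eq:divdiff} some nonzero $F=p+qf\in W_{n,m}$ has $N=n+m$ zeros $x_1,\dots,x_N$ in $I$, counted with multiplicity. As $f>0$, neither $p$ nor $q$ is zero. Cancelling a common factor of degree $d$ removes at most $d$ zeros and lowers $N$ by $2d$. So we may assume that $p$ and $q$ are coprime, of degrees exactly $n-1$ and $m-1$.

Let $\widetilde F=\widetilde p+\widetilde qf$ be either an element of $W_{n,m}$ vanishing at $x_1,\dots,x_{N-1}$, or an element of $W_{n+1,m}$ vanishing at $x_1,\dots,x_N$. In both cases the polynomial $q\widetilde p-p\widetilde q=q\widetilde F-\widetilde qF$ has more zeros than its degree allows, so it is zero. By coprimality $\widetilde F$ is a constant multiple of $F$. Both sets of interpolation conditions therefore have full rank, and expanding~\eqref{eq:divdiff} along the last column gives
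\[
D_{n,m}(x_1,\dots,x_{N-1},y)=\frac{c\,F(y)}{\prod_{l<N}(y-x_l)},\qquad
D_{n+1,m}(x_1,\dots,x_N,y)=\frac{c'F(y)}{\prod_{l\le N}(y-x_l)},
\]
with $c,c'\ne0$. One of these two analytic functions changes sign at $y=x_N$, a contradiction.
\end{proof}

Since the set $x_1<\dots<x_N$ is connected, the lemma applies to every $f\in\calA(I)$.

\begin{proposition}\label{prop:dichotomy}
A system that fills $I$ is stably perfect if and only if it is an Angelesco system or $\mu_2=f\mu_1$ with $f\in\calA(I)$.
\end{proposition}

\begin{proof}
Both classes consist of perfect systems~\cite[Ch.~23]{Ismail}, and both are invariant under multiplication by $g$.

Conversely, let $\bm\mu$ be stably perfect and put $\mu=\mu_1+\mu_2$. The admissible $g$ form a convex set, so the sign $s(n,m)$ of $H_{n,m}[g\bm\mu]$ does not depend on $g$. By approximation in $L^1((1+x^{2N})\mu)$ we get $s(n,m)H_{n,m}[g\bm\mu]\ge0$ for all bounded Borel $g\ge0$.

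Write $B(x,\rho)=(x-\rho,x+\rho)$, and let $E$ be the set of $x\in I$ at which the limits
\[
w_j(x)=\lim_{\rho\to0}\frac{\mu_j(B(x,\rho))}{\mu(B(x,\rho))},\qquad j=1,2,
\]
exist. By the differentiation theorem, $E$ has full $\mu$-measure and $\mu_j=w_j\mu$. As $\bm\mu$ fills $I$, the set $E$ is dense. For $x_1<\dots<x_N$ in $E$, take $g=\sum_l\mathbf 1_{B(x_l,\rho)}/\mu(B(x_l,\rho))$. As $\rho\to0$, the moments of $g\mu_j$ tend to those of $\sum_lw_j(x_l)\delta_{x_l}$. Hence, by~\eqref{eq:Andreief},
\begin{equation}\label{eq:weak}
s(n,m)\,U_{\bm x}(w_1,\dots,x^{n-1}w_1,w_2,\dots,x^{m-1}w_2)\ge0.
\end{equation}
For $n=m=1$ this says that $f=w_2/w_1:E\to[0,\infty]$ is monotone. After a reflection we may take it nondecreasing. If $0<f<\infty$ at no more than one point of $E$, then $\bm\mu$ is an Angelesco system.

Suppose instead that $0<f<\infty$ at two points $y<y'$ of $E$. Assume that $f$ has a zero. Then it vanishes on an infinite bounded subset of $E$ to the left of $y$. Choose $x_1<\dots<x_n$ from this subset. The nodes $(x_1,\dots,x_n,y)$ in~\eqref{eq:weak} show that $s(n,1)=1$. The nodes $(x_1,\dots,x_{n-1},y,y')$ then give $f[x_1,\dots,x_{n-1},y,y']\ge0$, that is,
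\[
\frac{f(y')}{f(y)}\ge\prod_{l=1}^{n-1}\frac{y'-x_l}{y-x_l}.
\]
The right side tends to infinity with $n$, which is impossible. So $f>0$ on $E$. Interchanging the measures and reflecting, we get $f<\infty$ as well.

By~\eqref{eq:weak} at the index $(2,1)$, $f$ is convex or concave on $E$, and hence locally Lipschitz. It extends to a positive continuous function on $I$, and $s(n,m)D_{n,m}\ge0$ at all distinct nodes. It is not rational, since otherwise $H_{n,m}[\bm\mu]=0$ for large $n,m$. Lemma~\ref{lem:strict} finishes the proof.
\end{proof}

\begin{remark}\label{rem:MOPE}
Inequality~\eqref{eq:weak}, required almost everywhere, is the ensemble condition of~\cite{Kui}. Conversely, by~\eqref{eq:Andreief}, a perfect system that satisfies it at all indices is stably perfect.
\end{remark}

\section{Signs of determinants and recurrence coefficients}\label{ss:Sign}

For $f\in\calA(I)$ put $s_f(n,m)=\sgn D^f_{n,m}$ and
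\[
\eps_f(n,m)=s_f(n+1,m+1)\,s_f(n,m)\,s_f(n+1,m)\,s_f(n,m+1).
\]
We drop the subscript when $f$ is clear. By~\eqref{eq:bdiff} and~\eqref{eq:Andreief}, $\eps_f(n,m)$ is the sign of $b_{n,m;2}-b_{n,m;1}$ for any system $(\mu_1,f\mu_1)$. Note that $\eps_f(0,0)=\sgn f'$. Since $s(n,0)=s(0,m)=1$,
\begin{equation}\label{eq:product}
s(n,m)=\prod_{0\le i<n,\ 0\le j<m}\eps(i,j).
\end{equation}
Parts (i) and (ii) of Lemma~\ref{lem:identities} give the symmetries
\begin{equation}\label{eq:sym}
\eps_{1/f}(n,m)=-\eps_f(m,n),\qquad \eps_{f(-x)}(n,m)=-\eps_f(n,m).
\end{equation}

For $\kappa\in\frac12\bbZ\cup\{\pm\infty\}$, let $\calA_\kappa(I)$ be the set of $f\in\calA(I)$ such that
\[
\eps_f(n,m)=\begin{cases}+1,&n-m<\kappa,\\-1,&n-m>\kappa.\end{cases}
\]
If $\kappa$ is an integer, nothing is required on the \emph{critical diagonal} $n-m=\kappa$. By~\eqref{eq:sym}, $f\in\calA_\kappa(I)$ if and only if $1/f\in\calA_{-\kappa}(I)$.

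\begin{lemma}\label{lem:infinity}
Let $I=(a,\infty)$ and $f\in\calA(I)$. There is $\kappa\in\frac12\bbZ\cup\{\pm\infty\}$ such that, as $x\to\infty$, $f(x)/x^j\to\infty$ for integers $j<\kappa$ and $f(x)/x^j\to0$ for integers $j>\kappa$. It can be chosen outside $\bbZ$ unless $f$ is resonant at $\infty$. For any such $\kappa$ we have $f\in\calA_\kappa(I)$.
\end{lemma}

\begin{proof}
For $c>0$ and $j\in\bbZ$ the function $f-cx^j$ has finitely many zeros. So $f(x)/x^j$ has a limit in $[0,\infty]$, and the first two claims follow.

Let $n,m\ge1$, fix $x_1<\dots<x_{N-1}$, and let the last node $y$ tend to $\infty$. Up to a positive factor, $D_{n,m}(\bm x,y)$ equals $p(y)+q(y)f(y)$. Here $p$ has degree $n-1$ and leading coefficient $(-1)^mD_{n-1,m}(\bm x)$, while $q$ has degree $m-1$ and leading coefficient $D_{n,m-1}(\bm x)$. Therefore
\[
s(n,m)=\begin{cases}s(n,m-1),&n-m<\kappa,\\(-1)^ms(n-1,m),&n-m>\kappa.\end{cases}
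\]
The first formula is also true for $n=0$, and the second for $m=0$. If $n-m<\kappa$, the first formula at $(n+1,m+1)$ and $(n,m+1)$ gives $\eps(n,m)=1$. If $n-m>\kappa$, the second formula at $(n+1,m+1)$ and $(n+1,m)$ gives $\eps(n,m)=-1$.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $f\in\calA(I)$ and $\eps_f(n,m)=e(n-m)$ for some $e:\bbZ\to\{\pm1\}$, then $e$ is monotone.
\end{lemma}

\begin{proof}
By~\eqref{eq:product}, the two terms on the right of~\eqref{eq:Frobenius} have signs $e(n)e(n-m)$ and $e(-m)e(n-m)$. They cannot both be negative. So for $n,m\ge1$,
\begin{equation}\label{eq:closed}
e(n)=e(-m)\quad\Longrightarrow\quad e(n-m)=e(n).
\end{equation}
Put $\delta=e(1)$, and suppose first that $e(-1)=-\delta$. A least $n\ge2$ with $e(n)=-\delta$ would contradict~\eqref{eq:closed} with $m=1$. Thus $e=\delta$ on the positive integers. Likewise $e=-\delta$ on the negative integers, so $e$ is monotone.

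Now suppose that $e(-1)=\delta$. By~\eqref{eq:closed} with $m=1$ or $n=1$, the set $\{e=\delta\}$ is an interval of integers containing $0$. If it were a finite interval $[-l,k]$, then~\eqref{eq:closed} with $n=k+1$ and $m=l+1$ would give $e(k-l)=-\delta$, which is false. So the interval is unbounded, and $e$ is monotone.
\end{proof}

The next lemma undoes one partial Christoffel transform.

\begin{lemma}\label{lem:peel}
Let $I=(a,b)$ with $a$ finite. If $f\in\calA(I)$ and $f(a+)=0$, then $h=f/(x-a)\in\calA(I)$, and
\[
\eps_f(0,m)=1,\qquad \eps_f(n+1,m)=\eps_h(n,m).
\]
In particular, $f\in\calA_\kappa(I)$ implies $h\in\calA_{\kappa-1}(I)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:identities}(iv), $D^f_{n+1,m}(\bm x,y)\to D^h_{n,m}(\bm x)$ as $y\to a$. Lemma~\ref{lem:strict} then gives $h\in\calA(I)$ and $s_h(n,m)=s_f(n+1,m)$. In particular $s_f(1,m)=1$, and both formulas follow.
\end{proof}

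\begin{lemma}\label{lem:finite}
Let $I=(a,b)$ with $a$ finite. If $f\in\calA(I)$ is not resonant at $a$, then $f\in\calA_\kappa(I)$ for some $\kappa\notin\bbZ$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:infinity}, $f(x)/(x-a)^j$ has a limit at $a$ for each $j\in\bbZ$. So there is $\kappa\in(\bbZ+\frac12)\cup\{\pm\infty\}$ such that the limit is $0$ for $j<\kappa$ and $\infty$ for $j>\kappa$. We prove $\eps_f(n,m)=\sgn(\kappa-n+m)$ by induction on $n+m$, for all such $f$ at once. By~\eqref{eq:sym} we may assume that $\kappa>0$, so that $f(a+)=0$. Lemma~\ref{lem:peel} settles the case $n=0$. For $n\ge1$ it reduces the claim to the index $(n-1,m)$ for $f/(x-a)$, whose exponent is $\kappa-1$.
\end{proof}

\section{Factorization into partial Christoffel transforms}\label{ss:Main}

\subsection{Continuation of the AT property}

For $f\in\calA((a,b))$ let $a_f\in[-\infty,a]$ be the smallest number such that $f$ extends to a positive analytic function on $(a_f,b)$. Clearly $a_{1/f}=a_f$.

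\begin{proposition}\label{prop:extend}
If $f\in\calA_\kappa((a,b))$, then $f\in\calA_\kappa((a_f,b))$.
\end{proposition}

\begin{proof}
Any finite list of nodes in $(a_f,b)$ lies to the left of some $z\in(a,b)$. Fix $z$. It is enough to prove, by induction on $j$, that
\begin{equation}\label{eq:induction}
s(n,m)\,D_{n,m}(\bm x,z,\dots,z)>0\qquad\text{for }\bm x\in(a_f,z]^j,\quad n+m\ge j.
\end{equation}
For $j=0$ this is Lemma~\ref{lem:strict}. Assume it for $j$, fix $\bm x$, and for $n+m\ge j+1$ define
\[
u_{n,m}(y)=\frac{D_{n,m}(\bm x,y,z,\dots,z)}{D_{n,m}(\bm x,z,z,\dots,z)}.
\]
These functions are analytic on $(a_f,b)$ and equal $1$ at $z$. We must show that they are positive on $(a_f,z]$. By~\eqref{eq:bilinear} and~\eqref{eq:induction}, for $n+m\ge j$ there are constants $\rho_{n,m}>0$ such that
\begin{equation}\label{eq:u}
u_{n+1,m}-u_{n,m+1}=\eps(n,m)\,\rho_{n,m}\,(z-y)\,u_{n+1,m+1}.
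\end{equation}

\textit{Case $n-m\ge\kappa$.} We have $u_{n,0}=1$. For $m\ge1$ we have $\eps(n,m-1)=-1$, and~\eqref{eq:u} gives
\[
u_{n,m}=u_{n+1,m-1}+\rho_{n,m-1}\,(z-y)\,u_{n+1,m}.
\]
Both indices on the right again belong to this case. Expand in powers of $z-y$. Induction on the power, and for a fixed power on $m$, shows that all coefficients are nonnegative. By Pringsheim's theorem the series converges on $(a_f,z]$, so $u_{n,m}\ge1$ there.

\textit{Case $n-m\le\kappa$.} Put $v_{n,m}(y)=u_{n,m}(y)f(z)/f(y)$, which is analytic on $(a_f,b)$. We have $v_{0,m}=1$. For $n\ge1$ we have $\eps(n-1,m)=1$, and~\eqref{eq:u} gives
\[
v_{n,m}=v_{n-1,m+1}+\rho_{n-1,m}\,(z-y)\,v_{n,m+1}.
\]
The same argument, with the inner induction on $n$, gives $v_{n,m}\ge1$ on $(a_f,z]$.
\end{proof}

\subsection{Behavior at the end of the maximal interval}

We next show that Lemma~\ref{lem:peel} applies at $a_f$ to $f$ or to $1/f$, unless one of them is already a Stieltjes function. The reason is that slow decay forces all signs in a sign-regular Hankel matrix to be positive.

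\begin{lemma}\label{lem:sequence}
Let $c_l>0$ for $l\ge1$, with $c_l\to0$ and $\limsup c_l^{1/l}=1$. Suppose that there are signs $\eta_1,\eta_2,\ldots\in\{\pm1\}$ such that
\[
\eta_m\det(c_{l_j+i})_{i,j=0}^{m-1}\ge0\qquad\text{whenever }1\le l_0<\dots<l_{m-1}.
\]
Then $\eta_m=1$ for all $m$.
\end{lemma}

\begin{proof}
Clearly $\eta_1=1$. The case $m=2$ shows that $c_{l+1}/c_l$ is monotone, and its limit must be $1$. If $\eta_2=-1$, the ratios are nonincreasing, hence at least $1$, contrary to $c_l\to0$. So $\eta_2=1$. The ratios are then nondecreasing, and none equals $1$, again because $c_l\to0$.

Thus $c'_l=c_l-c_{l+1}$ is positive and tends to zero. Also $\limsup(c_l')^{1/l}=1$, because $c_l=\sum_{i\ge l}c'_i$. In a determinant of order $m+1$, divide the last column by $c_{l_m}$ and let $l_m\to\infty$. That column tends to $(1,\dots,1)^T$. Subtracting from each of the first $m$ rows the row below it, we obtain
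\[
\eta_{m+1}\det(c'_{l_j+i})_{i,j=0}^{m-1}\ge0.
\]
So $(c'_l)$ satisfies the hypotheses with the signs $\eta_2,\eta_3,\dots$. The first paragraph now gives $\eta_3=1$, and we continue by induction.
\end{proof}

\begin{proposition}\label{prop:endpoint}
Let $f\in\calA_\kappa(I)$ with $\kappa$ finite. Then $a_f>-\infty$, and the following hold.
\begin{itemize}
\item[(i)] If $f\in\calA_{-1/2}(I)$, then $f\in\calS(a_f)$.
\item[(ii)] If $f$ is decreasing and $f\notin\calA_{-1/2}(I)$, then $f(a_f+)=\infty$.
\item[(iii)] If $f$ is increasing and $f\notin\calA_{1/2}(I)$, then $f(a_f+)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:extend} we may take $I=(a,b)$ with $a=a_f$. If $a=-\infty$, then Lemma~\ref{lem:infinity} applies to $f(-x)$. But by~\eqref{eq:sym}, $\eps_{f(-x)}$ is $+1$ for large positive $n-m$ and $-1$ for large negative $n-m$, which that lemma excludes. So $a$ is finite.

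Part (iii) is part (ii) for $1/f$. In (i) and (ii) the function $f$ is decreasing, so $\eps(0,0)=-1$ and $\kappa\le0$. Hence $\eps(n,0)=-1$ for all $n$, which means that the derivatives of $f$ alternate in sign. Fix $z\in I$ and write
\[
f\big(z-(z-a)\zeta\big)=\sum_{l\ge0}c_l\zeta^l,\qquad c_l=(a-z)^l\frac{f^{(l)}(z)}{l!}>0.
\]
By Pringsheim's theorem the radius of convergence is at least $1$. It equals $1$, since otherwise the series would continue $f$ beyond $a_f$ as a positive analytic function. Reversing the order of the rows of $T_{n,m}(z)$ gives
\begin{equation}\label{eq:HankelSign}
\sgn\det(c_{n-m+1+i+j})_{i,j=0}^{m-1}=(-1)^{nm+\binom m2}s(n,m),\qquad n\ge m-1.
\end{equation}

\textit{(i)} By~\eqref{eq:product}, $s(n,m)=(-1)^{nm+\binom m2}$ for $n\ge m-1$. So all determinants in~\eqref{eq:HankelSign} are positive. By Stieltjes' solution of the moment problem, $c_l=\int\tau^ld\nu(\tau)$ for a positive measure $\nu$ on $[0,\infty)$. It is supported in $[0,1]$ because the radius of convergence is $1$. Thus $f=\int(1-\tau\zeta)^{-1}d\nu(\tau)$ with $\zeta=(z-x)/(z-a)$. For $0<\tau\le1$,
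\[
\frac1{1-\tau\zeta}=\frac{z-t}{x-t},\qquad t=z-\frac{z-a}{\tau}\le a.
\]
Hence $f=\nu(\{0\})+\m_\sigma$ for a positive measure $\sigma$ on $(-\infty,a]$ with $\int(z-t)^{-1}d\sigma(t)<\infty$. Its support is infinite because $f$ is not rational.

\textit{(ii)} Suppose that $f(a+)<\infty$. Then $\sum c_l<\infty$. For $n\ge m$ we have $s(n+1,m)=(-1)^ms(n,m)$, by~\eqref{eq:product} and $\kappa\le0$. So for $n\ge m$ the sign in~\eqref{eq:HankelSign} is a number $\eta_m$ that does not depend on $n$.

Put $\eta_0=1$, and multiply row $i$ of the matrix $(c_{l+i})_{i\ge0,\,l\ge1}$ by $\eta_i\eta_{i+1}$. All minors from initial rows and consecutive columns become positive. By Fekete's lemma and induction on the order, so do all minors from initial rows and arbitrary columns. Lemma~\ref{lem:sequence} now gives $\eta_m=1$, that is, $s(n,m)=(-1)^{nm+\binom m2}$ for $n\ge m$. Consequently
\[
\prod_{i=0}^m\eps(i,m)=s(m+1,m+1)\,s(m+1,m)=-1\qquad\text{for all }m\in\bbN.
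\]
For $m=1$ this excludes $\kappa<-1$. If $\kappa=0$, it gives $\eps(m,m)=-1$ for all $m$. If $\kappa=-1$, it gives $\eps(m-1,m)=1$ for all $m\ge1$. So in every case $f\in\calA_{-1/2}(I)$, contrary to the hypothesis.
\end{proof}

\subsection{Homogeneous systems}

\begin{proposition}\label{prop:N}
For $k\in\bbN$, the set $\calA_{k-1/2}(I)$ consists exactly of the functions~\eqref{eq:N} with $k$ linear factors.
\end{proposition}

\begin{proof}
\textit{Necessity.} The case $k=0$ is Proposition~\ref{prop:endpoint}(i). If $k=1$, then $1/f\in\calS(a_f)$, and Lemma~\ref{lem:classical}(i) gives $f=(x-a_f)S$ with $S\in\calS(a_f)$. If $k\ge2$, then $f$ is increasing and does not belong to $\calA_{1/2}(I)$. Put $\xi_1=a_f$. By Propositions~\ref{prop:extend} and~\ref{prop:endpoint}(iii) and Lemma~\ref{lem:peel}, $f/(x-\xi_1)$ belongs to $\calA_{k-3/2}((\xi_1,\sup I))$. Induction on $k$ completes this direction.

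\textit{Sufficiency.} Let $s_k(n,m)$ be the sign that~\eqref{eq:product} prescribes for $\kappa=k-\frac12$. It equals $-1$ raised to the number of pairs $0\le i<n$, $0\le j<m$ with $i-j\ge k$. Counting these pairs gives
\begin{align*}
s_k(n+1,m)&=s_{k-1}(n,m)&&(k\ge1),\\
s_k(n,m)&=(-1)^{nm+\binom m2+km}&&(n\ge m+k-1),\\
s_0(n,m)&=(-1)^{n(n+1)/2}&&(n\le m).
\end{align*}
By Lemma~\ref{lem:strict} it suffices to prove $s_kD^f\ge0$ at distinct nodes, and this is preserved under pointwise limits of $f$. For large $L$, restrict $\sigma$ to $[-L,a]$, shift it to the left by $1/L$, and replace the constant $c$ by a mass $cL+1$ spread uniformly over $[-L-1,-L]$. Move the $\xi_j$ to the left by less than $1/L$ so that they become distinct. We may therefore assume that
\[
f=(x-\xi_1)\cdots(x-\xi_k)\,\m_\sigma,\qquad \xi_{k+1}:=\max\supp\sigma<\xi_k<\dots<\xi_1,
\]
where $\sigma$ has infinite compact support. We show by induction on $k$ that $s_kD^f>0$ for all nodes in $(\xi_1,\infty)$.

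We have $f=Q+\m_\nu$ with $\deg Q<k$ and $\nu=\prod_j(t-\xi_j)\,\sigma$, and $(-1)^k\nu$ is positive. So~\eqref{eq:Cauchy} proves the claim for $n\ge m+k-1$. If $k=0$ and $n\le m-1$, then by Lemma~\ref{lem:classical}(ii) formula~\eqref{eq:Cauchy} applies to $D^{1/f}_{m,n}$, with $\nu=-\sigma'$. Together with Lemma~\ref{lem:identities}(i), it shows that $D^f_{n,m}$ has the sign $(-1)^{n(n+1)/2}$. This settles $k=0$.

Let $k\ge1$ and $z=\xi_1$. By Lemma~\ref{lem:identities}(iv) and the induction hypothesis, $D^f_{n,m}$ has the sign $s_k(n,m)$ if $n\ge1$, one node equals $z$, and the others exceed $z$. We now use a second induction, on $m$, which starts from $D_{n,0}=1$. Assume the claim for $m$ and all $n$, and consider $D_{n,m+1}$. The cases $n=0$ and $n\ge m+k$ are known. For $1\le n\le m+k-1$ and nodes $\bm x,y$ in $(z,\infty)$, write~\eqref{eq:bilinear} as
\begin{multline*}
D_{n+1,m}(\bm x,z)\,D_{n,m+1}(\bm x,y)\\
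=D_{n+1,m}(\bm x,y)D_{n,m+1}(\bm x,z)+(y-z)D_{n+1,m+1}(\bm x,y,z)D_{n,m}(\bm x).
\end{multline*}
Every determinant here except $D_{n,m+1}(\bm x,y)$ is already known to have the sign $s_k$. Since $n-m<k-\frac12$, both terms on the right have the sign $s_k(n+1,m)s_k(n,m+1)$. Hence $D_{n,m+1}(\bm x,y)$ has the sign $s_k(n,m+1)$.
\end{proof}

\begin{proposition}\label{prop:E}
The set $\calA_\infty(I)$ consists exactly of the functions~\eqref{eq:E}.
\end{proposition}

\begin{proof}
If $f\in\calA_\infty(I)$ and $z\in I$, then all $T_{n,m}(z)$ are positive. By parts (ii) and (iii) of Lemma~\ref{lem:TP}, $f$ is given by the formula~\eqref{eq:E} near $z$, and hence on $I$. The zeros of the numerator and of the denominator lie on opposite sides of $z$, so they cannot cancel. Therefore none of them is in $I$.

Conversely, fix nodes in $I$, and let $M_f$ be the upper triangular matrix $(f[x_i,\dots,x_j])$. The Leibniz rule for divided differences says that $M_{fh}=M_fM_h$; see~\cite{Opi}. For the factor $1+\beta(x-z)$ this matrix is nonnegative and bidiagonal. For the factor $(1-\alpha(x-z))^{-1}$ it is the inverse of a bidiagonal matrix with positive diagonal and nonpositive superdiagonal. Both matrices are totally nonnegative. Also $e^{\gamma(x-z)}=\lim_L(1+\gamma(x-z)/L)^L$. Taking products and limits, we see that $M_f$ is totally nonnegative for $f$ in~\eqref{eq:E}. By Lemma~\ref{lem:identities}(ii), $D_{n,m}$ is a minor of $M_f$, and Lemma~\ref{lem:strict} gives $f\in\calA_\infty(I)$.
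\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
By Proposition~\ref{prop:dichotomy}, $\bm\mu$ is stably perfect and homogeneous exactly when $\mu_2=f\mu_1$, $f\in\calA(I)$, and $\eps_f$ depends only on $n-m$. By Lemma~\ref{lem:monotone} and~\eqref{eq:sym}, this holds exactly when a reflection and an interchange, if needed, put $f$ in $\calA_\kappa$ for some $\kappa\in\{-\frac12,\frac12,\frac32,\dots\}\cup\{\infty\}$. Propositions~\ref{prop:N} and~\ref{prop:E} identify these sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonres}]
If the system is stably perfect, then $f\in\calA(I)$ by Proposition~\ref{prop:dichotomy}. After a reflection, the non-resonant endpoint is either $+\infty$ or a finite left endpoint. Lemma~\ref{lem:infinity} or Lemma~\ref{lem:finite} shows that the system is homogeneous. Both directions now follow from Theorem~\ref{thm:hom}.
\end{proof}

\subsection{Arbitrary systems on a half-line}

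\begin{proof}[Proof of Theorem~\ref{thm:half}]
By Proposition~\ref{prop:dichotomy} and Lemma~\ref{lem:infinity}, $\mu_2=f\mu_1$ with $f\in\calA_\kappa((0,\infty))$. After an interchange, $\kappa\ge0$. If $\kappa=\infty$, then $f$ is a function~\eqref{eq:E} with all $\alpha_j=0$, which is case (ii). If $\kappa$ is not an integer and is finite, then Proposition~\ref{prop:N} gives case (i).

Let $\kappa=k\in\bbN$, and let $\delta_j=\eps_f(k+j-1,j-1)$, $j\ge1$, be the signs on the critical diagonal. If they are all equal, then $f$ lies in $\calA_{k-1/2}$ or $\calA_{k+1/2}$, and we are in case (i) again. Assume that they are not all equal.

\textit{Step 1.} If $k\ge1$, then $f$ is increasing and $f\notin\calA_{1/2}$. Put $\xi_1=a_f\le0$. By Propositions~\ref{prop:extend} and~\ref{prop:endpoint}(iii) and Lemma~\ref{lem:peel}, $f/(x-\xi_1)$ belongs to $\calA_{k-1}((\xi_1,\infty))$ and has the same signs $\delta_j$ on its critical diagonal. After $k$ such steps,
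\[
f=(x-\xi_1)\cdots(x-\xi_k)\,f_0,\qquad f_0\in\calA_0((\lambda_0',\infty)),\qquad \eps_{f_0}(m,m)=\delta_{m+1},
\]
where $0\ge\xi_1\ge\dots\ge\xi_k=\lambda_0'$. For $k=0$ we take $\lambda_0'=0$.

\textit{Step 2.} Suppose that $f_{j-1}\in\calA_0((\lambda_{j-1}',\infty))$ satisfies $\eps_{f_{j-1}}(m,m)=\delta_{j+m}$, and that $\delta_j,\delta_{j+1},\dots$ are not all equal. By~\eqref{eq:sym}, the function $F=f_{j-1}^{\delta_j}$ is in $\calA_0$ and has $\eps_F(m,m)=\delta_j\delta_{j+m}$. So $F$ is increasing and $F\notin\calA_{1/2}$. Put $\lambda_j=a_F\le\lambda_{j-1}'$. As in Step~1, $F/(x-\lambda_j)\in\calA_{-1}((\lambda_j,\infty))$. Its reciprocal $G=(x-\lambda_j)/F$ is in $\calA_1$, hence increasing, and
\[
\eps_G(m+1,m)=-\eps_F(m+1,m+1)=-\delta_j\delta_{j+m+1}.
\]
These signs are not all $-1$, so $G\notin\calA_{1/2}$. Put $\lambda_j'=a_G\le\lambda_j$. As in Step~1 once more, $G/(x-\lambda_j')$ belongs to $\calA_0((\lambda_j',\infty))$ and has the diagonal signs $-\delta_j\delta_{j+m+1}$. Let $f_j$ be this function raised to the power $-\delta_j$. Then $f_j\in\calA_0((\lambda_j',\infty))$, and
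\[
f_{j-1}=\left(\frac{x-\lambda_j}{x-\lambda_j'}\right)^{\delta_j}f_j,\qquad \eps_{f_j}(m,m)=\delta_{j+m+1}.
\]
We have $\lambda_j'<\lambda_j$, since otherwise $f_j=f_{j-1}$, and the sequence $\delta_j,\delta_{j+1},\dots$ would be constant.

\textit{Step 3.} If $(\delta_j)$ is eventually constant, then Step~2 stops at a function $f_J$ in $\calA_{-1/2}((\lambda_J',\infty))$ or in $\calA_{1/2}((\lambda_J',\infty))$. Proposition~\ref{prop:N} for $f_J$ gives case (i).

Otherwise Step~2 never stops. For every $J$ and every $x>0$,
\[
\frac{f'(x)}{f(x)}=\sum_{j=1}^k\frac1{x-\xi_j}+\sum_{j=1}^J\delta_j\int_{\lambda_j'}^{\lambda_j}\frac{dt}{(x-t)^2}+\frac{f_J'(x)}{f_J(x)}.
\]
The intervals $(\lambda_j',\lambda_j)$ are disjoint, so the second sum converges as $J\to\infty$, locally uniformly on $\bbC\setminus(-\infty,0]$. Hence $f_J'(x)/f_J(x)$ converges too. Its sign is $\delta_{J+1}$, which takes both values infinitely often, so its limit is zero. Integration from $1$ to $x$ gives case (iii).
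\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:converse}]
By Lemma~\ref{lem:classical}(i), the set of functions $x^lS$ is closed under taking reciprocals, and each such function or its reciprocal has the form~\eqref{eq:N}. This proves sufficiency.

Conversely, we have $\mu_2=f\mu_1$ with $x^jf\in\calA((0,\infty))$ for all $j\in\bbZ$. If case (i) of Theorem~\ref{thm:half} holds with $a=0$, we are done. In all other cases $f$ is meromorphic at $0$. Multiplying by a power of $x$, and taking the reciprocal if necessary, we may assume that $f$ is analytic and positive at $0$, and decreasing. The functions $G_j=(x^jf)^{(j+1)}$, $j\in\bbN$, have no zeros on $(0,\infty)$ and satisfy
\[
x^{j+2}G_j(x)=\int_0^xt^{j+1}G_{j+1}(t)\,dt.
\]
So they all have the sign of $G_0=f'<0$. Since $x^jf=O(x^j)$ at infinity, Lemma~\ref{lem:infinity} gives $\eps_{x^jf}(n,0)=-1$ for $n\ge j+1$. That is, the derivatives of $x^jf$ of order at least $j+1$ alternate in sign. Hence $(-1)^{j-1}(x^jf)^{(2j-1)}>0$ for $j\ge2$. This holds for $j=1$ as well, because $(xf)'$ has no zeros and is positive at $0$. By Widder's theorem, $f\in\calS(0)$.
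\end{proof}

\section{Examples}\label{ss:Examples}

\begin{example}[Classical weights]
The ratio $x^\alpha$, with $\alpha>0$ not an integer, belongs to the Jacobi--Pi\~neiro system and to the multiple Laguerre system of the first kind. It has the form~\eqref{eq:N} with $k=\lceil\alpha\rceil$ and $S=x^{\alpha-k}$. The ratio $e^{\gamma x}$ of the multiple Hermite system and of the multiple Laguerre system of the second kind has the form~\eqref{eq:E}. The two types do not mix. By Theorem~\ref{thm:nonres}, if $\gamma>0$, then $x^\alpha e^{\gamma x}\in\calA((0,\infty))$ exactly when $\alpha\in\bbN$.
\end{example}

\begin{example}[An elementary function of type (iii)]
Let $f=\tanh^2\sqrt x$. Then
\[
f=1-\frac1{\cosh^2\sqrt x},\qquad \frac1f=1+\frac1{\sinh^2\sqrt x},
\]
and both $\cosh^2\sqrt x$ and $\sinh^2\sqrt x$ have the form~\eqref{eq:E}. For $n\ge m$, adding a constant to a function does not change $D_{n,m}$. So $D^f_{n,m}$ and $D^{1/f}_{n,m}$ do not vanish for $n\ge m$, and $f\in\calA((0,\infty))$ by Lemma~\ref{lem:identities}(i). This is case (iii) of Theorem~\ref{thm:half}, with $k=0$, $\lambda_j=-(j-1)^2\pi^2/4$, $\lambda_j'=\lambda_{j+1}$ and $\delta_j=(-1)^{j-1}$.
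\end{example}

\begin{example}[All signs occur on the critical diagonal]
Given any signs $\delta_j$ and a small $\rho>0$, put
\[
f(x)=\prod_{j=1}^\infty\left(\frac{x+j}{x+j+\rho^{j^2}}\right)^{\delta_j}=1+\sum_{j=1}^\infty\frac{r_j}{x-t_j}.
\]
Here $-j-\rho\le t_j\le-j$, and $r_j=-\delta_j\rho^{j^2}(1+O(\rho))$ uniformly in $j$. For $n\ge m$, formula~\eqref{eq:Cauchy} is a sum over the sets $l_1<\dots<l_m$ of indices of the poles.

Replace an index $l$ by $l+1$, where $l+1$ is not already in the set. The denominator in~\eqref{eq:Cauchy} increases, $V(\bm t)^2$ grows by a factor of at most $9^{l-1}$, and $|r_{l+1}/r_l|\le2\rho^{2l+1}$. So the absolute value of the term is multiplied by at most $\rho$. The number of sets reached from $\{1,\dots,m\}$ in $d$ such moves is at most the number of partitions of $d$, hence at most $2^d$. For small $\rho$ the term $\{1,\dots,m\}$ therefore dominates the sum, for all $n\ge m$ and all nodes in $(0,\infty)$.

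The same argument applies to $1/f$, so $f\in\calA((0,\infty))$. Since $f(\infty)=1$, we have $f\in\calA_0$. The dominant term gives $s_f(m,m)=(-1)^{\binom m2}\delta_1\cdots\delta_m$, and so $\eps_f(j-1,j-1)=\delta_j$. Thus non-homogeneous systems occur in both cases (i) and (iii) of Theorem~\ref{thm:half}.
\end{example}

\begin{example}[Bounded intervals]\label{ex:bounded}
Let $\delta_0=1$, let $\delta_1,\delta_2,\dots$ be any signs, and put
\[
f(x)=\sum_{l\ge0}\delta_l5^{-l^2}x^l,\qquad \theta=\sum_{l\ge1}5^{-l^2}<0.21.
\]
For nodes in $(-1,1)$, a divided difference of $x^{d+l}$ of order $d$ is at most $(d+1)^l\le5^{2dl}$ in absolute value. So every divided difference of $f$ of order $d$ equals $\delta_d5^{-d^2}(1+\theta')$ with $|\theta'|\le\theta$.

Multiply the $(i,j)$ entry of the matrix in Lemma~\ref{lem:identities}(ii) by $5^{n^2+2n(j-i)}$. This keeps the sign of the determinant, and the new matrix is strictly diagonally dominant because $2\theta(1+\theta)<1-\theta$. Hence $f\in\calA((-1,1))$ and $s_f(n,m)=\delta_n^m$, so that $\eps_f(n,m)=\delta_n\delta_{n+1}$ is an arbitrary function of $n$. Thus Lemma~\ref{lem:infinity} has no analogue on a bounded interval when both endpoints are resonant.
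\end{example}

\end{document}
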